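# Transmit with Some Regrets: The Price of Imperfect CSI in Online MIMO–OFDM Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine how well a multi-antenna, multi-carrier transmitter can adapt to an arbitrarily varying environment when it sees each channel matrix once, in Gaussian noise. Existing policies guarantee $O(\sqrt T)$ regret over $T$ slots by assuming unbiased estimates of the rate gradient. We show that unbiased estimates of the channel cannot supply these, and we find the regret that is actually attainable. Let $S$ be the largest power allowed along one spatial direction and let $\sigma^2$ be the variance of the estimation error. For unrestricted channels, the minimax regret equals $T^\beta$ up to logarithmic factors, where
$$\beta=\max\Big\{\frac12,\frac{\rho-1}{\rho+1}\Big\},\qquad \rho=\sqrt{1+\tfrac12S\sigma^2\log T}.$$
The square-root law thus survives exactly up to $S\sigma^2=16/\log T$. For bounded channels and fixed noise, the minimax regret is $T^{1-(2\kappa+o(1))/\log\log T}$, with $\kappa$ an explicit function of the peak signal-to-noise ratio. Finally, large antenna arrays exhibit a sharp noise threshold. Below it, $O(\sqrt T)$ regret is attainable over exponentially long horizons, and above it no policy attains this rate.

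## I. Introduction

A device that shares spectrum with other users must choose its signal before it knows the conditions that the signal will meet. Licensed users become active, interferers move, and channels fade. With multiple antennas (MIMO) and multiple subcarriers (OFDM), the choice consists of one covariance matrix per subcarrier, subject to limits that protect the licensed users [2], [3].

Mertikopoulos and Belmega [1] cast this task as an online optimization problem. They measured a transmit policy by its *regret*, the throughput it loses relative to the best fixed profile in hindsight. Their exponential learning policy has $O(\sqrt T)$ regret, and a central message of their work is that this guarantee withstands arbitrarily large errors in channel state information (CSI). Similar robustness results followed for power control and energy efficiency [4], [5].

There is, however, a gap between the measurement model and these guarantees. The system model of [1] grants the transmitter unbiased estimates of its *channel matrices*. The robustness theorem assumes unbiased estimates of the *gradient of its rate*, which is a nonlinear function of those matrices. Mertikopoulos and Moustakas [6] build gradient estimates from additional measurements of the received signal. Using channel estimates alone, Yu and Neely [7] guarantee a loss of $O(\delta)$ per slot for errors of size $\delta$, a bound that does not vanish with time. To our knowledge, the best regret attainable from noisy channel estimates has not been determined.

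Learning theory offers partial guidance. Cesa-Bianchi, Shalev-Shwartz and Shamir [8] showed that one noisy copy of each example does not suffice in general when the noise law is unknown. With known Gaussian noise, entire functions of moderate growth can be estimated without bias [9], [10], a fact recently applied to stochastic gradient descent [11]. The rate gradient has poles, so it must first be approximated. Approximating and then debiasing is an established method in deconvolution and functional estimation [12]–[14], and free deconvolution has been used to estimate MIMO capacity [15].

Our aim is to settle the regret problem for Gaussian estimation errors. Two features of the rate function drive the answer. First, its curvature makes a relative gradient error $\varepsilon$ cost only $\varepsilon^2$ per slot. Second, the environment can hide the best beam direction in a weak correlation between antennas, where there is almost no curvature to offset the variance of the estimates. The resulting upper and lower bounds meet.

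### Paper Outline and Summary of Results

Section II presents the model. Section III develops three components: an approximate gradient, an unbiased estimator for it, and a converse bound. Section IV combines them into a transmit policy and gives the minimax regret for unrestricted channels (Theorem 1) and bounded channels (Theorem 2). Section V locates the noise threshold for large arrays (Theorem 3). All proofs are in the Appendix.

## II. System Model

### A. The Network Model

We consider a user with $m$ available transmit dimensions and $n$ receive antennas on each of $K$ subcarriers. Interference is treated as noise and absorbed into the effective channel matrices $H_k\in\mathbb C^{n\times m}$. With covariance profile $Q=\operatorname{diag}(Q_1,\dots,Q_K)$, the user's rate in nats is [2]
$$\Phi(Q;H)=\sum\nolimits_k\log\det(I+H_kQ_kH_k^\dagger).$$
The feasible set $\mathcal X$ is defined by three constraints:

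- **C1)** Total power: $\sum_k\operatorname{tr}Q_k\le P$.
- **C2)** Power per subcarrier: $\operatorname{tr}Q_k\le P_k$.
- **C3)** Power per direction: $0\preceq Q_k\preceq SI$.

Without loss of generality, $P\ge P_1\ge\dots\ge P_K>0$ and $S\le P_1$. We assume that $P_1<mS$, so the user has to choose among spatial directions. The constraints of [1] correspond to $S=P_1$, where this assumption simply reads $m\ge2$.

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. The channels satisfy $\|H_k(t)\|\le B$, where $B=\infty$ is allowed, and are otherwise arbitrary.

### B. Online Optimization and Regret Minimization

In slot $t=1,\dots,T$, the following takes place:

1. The user selects $Q(t)\in\mathcal X$, possibly at random, based on past observations.
2. The user obtains the rate $\Phi(Q(t);H(t))$.
3. The user observes only $Y_k(t)=H_k(t)+Z_k(t)$, $k=1,\dots,K$. The entries of the $Z_k(t)$ are independent $\mathcal{CN}(0,\sigma^2)$ variables, and $\sigma>0$ is known.

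The regret of a policy and the minimax regret are
$$\mathrm{Reg}_T=\max_{Q\in\mathcal X}\mathbb E\sum_{t=1}^T\big[\Phi(Q;H(t))-\Phi(Q(t);H(t))\big],\qquad R_T=\inf_{\text{policies}}\ \sup_{H(1),\dots,H(T)}\mathrm{Reg}_T .$$

*Remark 1.* Our upper bounds also hold when $H(t)$ reacts to the user's past behavior. Our lower bounds use channels that are i.i.d. over time.

*Remark 2.* The feedback consists of channel estimates alone. If the user were also told its exact rate, bandit methods would give $\sqrt T$ regret up to logarithms for fixed arrays and bounded channels [16].

## III. Gradient Approximation and Gradient Estimation

Replacing $(Q,H)$ by $(Q/S,\sqrt S H)$ leaves the rate unchanged, so we take $S=1$ in this section and in the Appendix. Sections III-A and III-B concern a single subcarrier, and we drop its index.

### A. The Approximation Component

The gradient of the rate is $H^\dagger(I+HQH^\dagger)^{-1}H$. Let $g(x)=g_0(x^2)$ be an even entire function that is real on $\mathbb R$. For $A\in\mathbb C^{n\times m}$ and $A'\in\mathbb C^{m\times n}$, put
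$$F_g(A,A')=A'g_0(AQA')A,\qquad M_g=F_g(H,H^\dagger).$$
Then $M_g$ approximates the gradient when $g(x)$ approximates $1/(1+x^2)$.

**Proposition 1.** *Suppose that $|(1+x^2)g(x)-1|\le\varepsilon\le1/2$ for real $|x|\le B$. Then, for all $\|H\|\le B$, $0\preceq Q\preceq I$ and $Q'\succeq0$,*
$$\Phi(Q';H)-\Phi(Q;H)\le\operatorname{tr}[M_g(Q'-Q)]+n\varepsilon^2 .$$

*Proof:* See Appendix A. ∎

We use two classical approximants [17]. The first is band-limited:
$$g_\Omega(x)=\frac{1-\cos(\Omega x)/\cosh\Omega}{1+x^2}=\int_{-\Omega}^{\Omega}e^{isx}w(s)\,ds,\qquad w(s)=\frac{\sinh(\Omega-|s|)}{2\cosh\Omega}\le\frac{e^{-|s|}}2. \tag{1}$$
It has $\varepsilon=1/\cosh\Omega$ on the whole real line. The second is a polynomial, for $B<\infty$ and even $d$:
$$g^{(d)}(x)=\frac{1-\mathsf T_d(x/B)/\mathsf T_d(i/B)}{1+x^2}, \tag{2}$$
where $\mathsf T_d$ is the Chebyshev polynomial. It has $\varepsilon=1/\cosh(\kappa d)$ with $\kappa=\operatorname{arsinh}(1/B)$.

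### B. The Estimation Component

Following [9], [10], we cancel the measurement noise by adding imaginary noise. Let $W$ be an independent copy of $Z$, and define
$$\hat M=\mathbb E_W\,F_g(Y+iW,\;Y^\dagger+iW^\dagger). \tag{3}$$

**Proposition 2.** *For $g$ as in (1) or (2), the matrix $\hat M$ is Hermitian and $\mathbb E\hat M=M_g$. Moreover, if $Z_1,Z_2$ are independent copies of $Z$, then*
$$\mathbb E\|\hat M\|_F^2=\mathbb E\|F_g(H+Z_1,H^\dagger+Z_2^\dagger)\|_F^2. \tag{4}$$
*For $g=g_\Omega$ and every $Y$,*
$$\|Q^{1/2}\hat MQ^{1/2}\|\le C_{m,n}(1+\Omega)(1+\sigma\Omega)^{2mn}\max\{1,e^{\sigma^2\Omega^2/4-\Omega}\}. \tag{5}$$

*Proof:* See Appendix A. ∎

### C. The Converse Component

Suppose that a feature $\psi$ of the channel is correlated with the gradient but is nearly erased by the noise. The next result turns any such feature into a regret bound.

**Proposition 3.** *Let $1\le r\le P_1$ be an integer and let $\max\{1/2,P_1/m\}\le q<1$. Let $G$ be a random $n\times r$ matrix with finite fourth moments, whose law is invariant under $G\mapsto GU$ for unitary $U$. Put*
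$$f_q(G)=\operatorname{Re}\big[(I+qGG^\dagger)^{-1}G\big]_{11}.$$
*Let $\psi$ be real with $|\psi|\le1$, and let $a,b>0$ satisfy*
$$a\le|\mathbb E[\psi(G)f_q(G)]|,\qquad b^2\ge\mathbb E\big(\mathbb E[\psi(G)\mid G+Z]\big)^2,$$
*where $Z$ is independent estimation noise. With $\pi=\mathbb P(\|G\|>B-a/m)$,*
$$R_T\ge\frac{\min\{B,1\}^2(1-q)^2}{80m^3}\min\Big\{Ta^2,\ \sigma\sqrt T\,\frac ab\Big\}-T^{3/2}\sqrt{\pi\,\mathbb E(1+\|G\|_F^2)^2}. \tag{6}$$

*Proof:* See Appendix B. ∎

## IV. Learning in the Full MIMO–OFDM Problem

### A. Debiased Mirror Ascent

The policy feeds the estimates (3) to online mirror ascent. It has a Euclidean version and a barrier version.

> **Algorithm 1: Debiased Mirror Ascent (DMA)**
>
> *Parameters:* an approximant $g$, a step size $\eta$, and a starting point $Q(1)=\mu I\in\mathcal X$ with $\mu>0$.
>
> *Euclidean version:* $h(Q)=\frac12\|Q\|_F^2$ and $\mathcal Y=\mathcal X$.
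>
> *Barrier version:* $h(Q)=-\log\det Q$ and $\mathcal Y=(1-1/T)\mathcal X+Q(1)/T$.
>
> For $t=1,\dots,T$:
> 1. Transmit with $Q(t)$ and observe $Y(t)$.
> 2. Compute $\hat M_k(t)$ from (3) for each $k$, and let $\hat M(t)=\operatorname{diag}(\hat M_1(t),\dots,\hat M_K(t))$.
> 3. Set $Q(t+1)=\arg\max_{Q\in\mathcal Y}\{\eta\operatorname{tr}[\hat M(t)Q]-D_h(Q,Q(t))\}$, where $D_h$ is the Bregman divergence of $h$.

### B. Learning over Unrestricted Channels

Our main result is the following.

**Theorem 1.** *Fix $K,m,n$, the power constraints, and $A\ge1$. Put*
$$\nu=S\sigma^2,\qquad\rho=\sqrt{1+\tfrac12\nu\log T},\qquad\beta=\max\Big\{\frac12,\frac{\rho-1}{\rho+1}\Big\}.$$
*There are constants $c,C>0$ such that, for all large $T$, all $\nu\in[(\log T)^{-A},A]$ and all $B$ with $3\log T\le B\sqrt S\le\infty$,*
$$c\sqrt\nu\,(\log T)^{-8}\,T^\beta\le R_T\le C(\log T)^{mn+2}\,T^\beta .$$
*The upper bound is attained by the barrier version of DMA with $g=g_\Omega$ and $\Omega=\log T/(1+\rho)$.*

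*Proof:* See Appendices C and D. ∎

*Remark 3.* The exponent equals $1/2$ exactly when $\nu\log T\le16$. It is $3/5$, $2/3$ and $3/4$ when $\nu\log T$ is $30$, $48$ and $96$. If $\sigma^2$ is inversely proportional to the pilot energy, then pilot energy of order $\log T$ is necessary and sufficient for the exponent $1/2$.

*Remark 4.* For fixed noise and $B=\infty$, the theorem gives
$$R_T/T=\exp\big(-\sqrt{8\log T/\nu}+O(\log\log T)\big).$$
No-regret transmission is therefore possible at every noise level, even without a bound on the channel gains.

*Remark 5.* The result also applies to i.i.d. fading with an unknown law. The converse bounds the suboptimality of any profile computed from $T$ observations. By concavity, the average of the DMA iterates has expected suboptimality at most the regret bound divided by $T$. Hence, in the worst case, the number of estimates needed to come within $\epsilon$ of the ergodic capacity satisfies $\log T\sim(\nu/8)\log^2(1/\epsilon)$.

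### C. Learning over Bounded Channels

A fixed bound on the channel, as assumed in [1], improves the rate but does not make it polynomial.

**Theorem 2.** *Fix $K,m,n$, the power constraints, $\sigma>0$ and $0<B<\infty$. Then, as $T\to\infty$,*
$$R_T=T^{\,1-\frac{2\kappa+o(1)}{\log\log T}},\qquad\kappa=\operatorname{arsinh}\frac1{B\sqrt S}.$$
*The upper bound is attained by the Euclidean version of DMA with the approximant (2).*

*Proof:* See Appendices C and E. ∎

*Remark 6.* The constant $\kappa$ depends only on the peak signal-to-noise ratio $SB^2$. In particular, an arbitrarily small fixed estimation error rules out $O(T^{1-\delta})$ regret for every $\delta>0$.

*Remark 7.* There is no conflict with [1, Theorem 2], which assumes unbiased gradient estimates. Theorem 2 shows that this assumption cannot be met from channel estimates alone. Indeed, an unbiased gradient estimator with bounded second moment would give $O(\sqrt T)$ regret through projected gradient ascent [18].

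## V. Large Antenna Arrays

The preceding results fix the array and let the horizon grow. Large arrays behave differently. Fix $K$, $S$ and $0<B<\infty$. Let $n\to\infty$ with $m/n$, $P_1/n$ and $n\sigma^2$ tending to finite positive limits, and with $\lim P_1/(mS)<1$. In this scaling, the estimation error and the channel bound are of the same order in operator norm. Define
$$\gamma=\lim\sigma^2\sqrt{nSP_1}.$$

**Theorem 3.** *The value $\gamma=1$ is a sharp threshold for square-root regret.*

*(i) For every $\lambda>\sqrt\gamma$ with $\lambda\ne1$, there are $c,C>0$ such that, for all large $n$ and $2\le T\le e^{cn}$,*
$$R_T\le Cn\,T^{\max\{1/2,\ \lambda/(1+\lambda)\}}.$$
*In particular, $R_T\le Cn\sqrt T$ if $\gamma<1$.*

*(ii) If $\gamma>1$, there are $c,C>0$ such that, for all large $n$ and $2\le T\le e^{cn}$,*
$$R_T\ge n^{-C}\,T^{1/2+c}.$$

*Proof:* See Appendices F and G. ∎

*Remark 8.* Below the threshold, DMA has the same $O(n\sqrt T)$ guarantee as gradient ascent with perfect CSI. Above it, no bound of the form $\mathrm{poly}(n)\sqrt T$ holds, even over all horizons polynomial in $n$. By Theorem 2, some restriction on the horizon in (i) is necessary.

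## VI. Conclusions

In this paper, we determined the cost of Gaussian channel estimation errors in online MIMO–OFDM rate maximization. A transmitter can always avoid linear regret. For a fixed array, the square-root rate requires an error variance of order $1/\log T$, while a large array retains it below an explicit noise level.

Two questions remain open. We have not found the exact exponent for large arrays with $\gamma>1$. Our policy also relies on a known Gaussian error law, and it would be useful to understand what survives when that law is only partly known.

## Appendix: Technical Proofs

Throughout, $S=1$ and $L=\log T$. The constants $c,C>0$ may change from line to line and depend only on the quantities fixed in the relevant theorem. We use three standard facts.

**(F1)** If $Z$ is $n\times m$ with i.i.d. $\mathcal{CN}(0,\sigma^2)$ entries, then $\mathbb P\big(\|Z\|>\sqrt2\sigma(\sqrt n+\sqrt m)+x\big)\le e^{-x^2/\sigma^2}$. This follows from Gaussian concentration and the bound on the expected norm of a real Gaussian matrix [19].

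**(F2)** Let $X\sim\mathcal N(0,v I)$, and let $\psi$ lie in the Wiener chaos of order $d$. That is, $\psi$ is a polynomial of degree $d$ orthogonal to all polynomials of lower degree. Then $\mathbb E[\nabla f\cdot\nabla\psi]=(d/v)\mathbb E[f\psi]$ for smooth $f$ with polynomially bounded gradient, and $\|\psi\|_4\le3^{d/2}\|\psi\|_2$. If $X'\sim\mathcal N(0,v'I)$ is independent, then $\|\mathbb E[\psi\mid X+X']\|_2=(v/(v+v'))^{d/2}\|\psi\|_2$. See [20].

**(F3)** Probability densities satisfy Le Cam's inequality $\int\min\{p_+,p_-\}\ge\frac12\big(\int\sqrt{p_+p_-}\big)^2$ [21].

### A. Approximation and Debiasing

*Proof of Proposition 1:* We perturb the variational bound that underlies weighted MMSE methods [22]. Let $\Sigma=I+HQH^\dagger$, $\Sigma'=I+HQ'H^\dagger$ and $E=g_0(HQH^\dagger)\succ0$. The eigenvalues of $E\Sigma$ are $1+\epsilon_j$ with $|\epsilon_j|\le\varepsilon$. Since $\log\det(E\Sigma')\le\operatorname{tr}(E\Sigma')-n$,
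$$\log\det\Sigma'-\log\det\Sigma\le\operatorname{tr}[E(\Sigma'-\Sigma)]+\sum\nolimits_j\big(\epsilon_j-\log(1+\epsilon_j)\big).$$
The first term is $\operatorname{tr}[M_g(Q'-Q)]$. The second is at most $n\varepsilon^2$, because $x-\log(1+x)\le x^2$ for $|x|\le1/2$. ∎

*Proof of Proposition 2:* Define
$$\mathcal D(A,A')=\begin{pmatrix}0&AQ^{1/2}\\Q^{1/2}A'&0\end{pmatrix},\qquad\mathcal D(A)=\mathcal D(A,A^\dagger).$$
With $\mathcal D=\mathcal D(A,A')$, block multiplication gives
$$F_g=A'[g(\mathcal D)]_{11}A,\qquad Q^{1/2}F_gQ^{1/2}=[\mathcal D^2g(\mathcal D)]_{22}. \tag{7}$$
The identity $F_g(A,A')^\dagger=F_g(A'^\dagger,A^\dagger)$ and the symmetry of $W$ show that $\hat M$ is Hermitian.

In real coordinates, $F_g(H+Z,H^\dagger+Z^\dagger)$ is a power series $\sum_\alpha c_\alpha z^\alpha$ of exponential type, so expectations may be taken term by term. Each coordinate of $Z$ and $W$ has variance $v=\sigma^2/2$. If $z,z'$ denote these coordinates, then $\mathbb E_{z'}(z+iz')^\alpha$ is a Hermite polynomial in $z$. These polynomials are orthogonal, with squared norms $\alpha!\,v^{|\alpha|}$. Hence $\mathbb E\hat M=c_0=M_g$.

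The monomials $((z+iz')/\sqrt2)^\alpha$ are orthogonal with the same norms; this is the Segal–Bargmann isometry [20]. It gives (4), with $Z_1=(Z+iW)/\sqrt2$ and $Z_2=(Z-iW)/\sqrt2$.

For (5), the matrix in (7) is $\mathcal D=\mathcal D(Y)+i\mathcal D(W)$. The Lie product formula gives $\|e^{is\mathcal D}\|\le e^{|s|\|W\|_F}$. The variable $\|W\|_F/\sigma$ has density proportional to $x^{2mn-1}e^{-x^2}$, so completing the square yields
$$\mathbb E\,e^{|s|\|W\|_F}\le C(1+\sigma|s|)^{2mn}e^{\sigma^2s^2/4}.$$
Now insert $x^2g_\Omega(x)=1-\cos(\Omega x)/\cosh\Omega-g_\Omega(x)$ in (7) and use (1). The convex function $\sigma^2s^2/4-s$ attains its maximum on $[0,\Omega]$ at an endpoint, which proves (5). ∎

### B. The Converse Bound

*Proof of Proposition 3:* Only the first subcarrier will have a nonzero channel, so we drop its index. We write $e_j$ for standard basis vectors.

*Step 1: two fading laws.* Put $x=(1-q)/m$, $\bar B=\min\{B,1\}$ and
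$$u=\min\Big\{\frac{xa}2,\frac{\sigma}{4b\sqrt T}\Big\}.$$
Note that $r<m$ and $a\le\sup|f_q|\le1$. For $\theta=\pm1$, draw the channels independently over time as follows.

- With probability $p$, let $H=[G,0]+su\,e_1e_m^\dagger$, where $s=\pm1$ and $\mathbb E[s\mid G]=\theta\psi(G)$.
- Otherwise, let $H=\bar Be_1e_j^\dagger$, with $j$ uniform on $\{r+1,\dots,m\}$.

Let $\bar\Phi_\theta(Q)$ be the expected rate, and let $\bar\Phi_0(Q)$ be the expected rate when $u$ is replaced by $0$. Define
$$q_0=\frac{P_1-rq}{m-r}\in[x,q],\qquad Q^\circ=\operatorname{diag}(qI_r,q_0I_{m-r}).$$
By unitary invariance, the gradient of $\bar\Phi_0$ at $Q^\circ$ is $\operatorname{diag}(p\alpha_1I_r,(1-p)\alpha_2I_{m-r})$, where
$$0\le\alpha_1\le\frac1q\le2,\qquad\alpha_2=\frac{\bar B^2}{(m-r)(1+q_0\bar B^2)}\ge\frac{\bar B^2}{2m}.$$
Choose $p=\alpha_2/(\alpha_1+\alpha_2)\ge\bar B^2/(5m)$. The gradient is then a nonnegative multiple of $I$. Since $\operatorname{tr}Q^\circ=P_1$, concavity shows that $Q^\circ$ maximizes $\bar\Phi_0$.

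*Step 2: no profile is good for both laws.* We have $\Phi(Q;H)=\operatorname{Re}\log\det(I+i\mathcal D(H))$ and $\|(I+i\mathcal D(H))^{-1}\|\le1$. The second derivative of $\Phi$ in the direction $e_1e_m^\dagger$ is therefore at most $\|\mathcal D(e_1e_m^\dagger)\|_F^2\le2$ in absolute value. With $H_0=[G,0]$, Taylor's formula gives
$$\big|\bar\Phi_\theta(Q)-\bar\Phi_0(Q)-\theta pu\,\mathbb E[\psi(G)J(Q,G)]\big|\le pu^2,$$
where $J(Q,G)=2\operatorname{Re}\,e_1^\dagger(I+H_0QH_0^\dagger)^{-1}H_0Qe_m$. In particular, every feasible $Q$ satisfies
$$\bar\Phi_+(Q)+\bar\Phi_-(Q)\le2\bar\Phi_0(Q^\circ)+2pu^2.$$

The profiles $Q^\pm=Q^\circ\pm x(e_1e_m^\dagger+e_me_1^\dagger)$ are feasible, since their eigenvalues lie in $[q_0-x,q+x]\subset[0,1]$. They satisfy $\bar\Phi_0(Q^\pm)=\bar\Phi_0(Q^\circ)$ and $J(Q^\pm,G)=\pm2xf_q(G)$. Thus $\max\bar\Phi_\theta\ge\bar\Phi_0(Q^\circ)+2puxa-pu^2$ for both values of $\theta$. Consequently, for every feasible $Q$,
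$$\tfrac12\sum\nolimits_\theta\big(\max\bar\Phi_\theta-\bar\Phi_\theta(Q)\big)\ge2pu(xa-u)\ge puxa. \tag{8}$$

*Step 3: the laws are hard to distinguish.* Reveal the type of each slot to the user. Slots of the second type carry no information about $\theta$. In a slot of the first type, put $y=\operatorname{Re}Y_{1m}$. The observation has density $1+\theta X$ relative to the average of the two laws, where
$$X=\mathbb E[\psi(G)\mid G+Z]\,\tanh(2uy/\sigma^2).$$
Under the average law, the two factors are independent. With $v=u^2/\sigma^2$, the second factor has second moment at most $\min\{1,2v+4v^2\}\le4v$.

The Hellinger affinity of one slot is therefore at least $\mathbb E\sqrt{1-X^2}\ge1-4b^2u^2/\sigma^2\ge1-1/(4T)$. The affinity of up to $T$ slots is at least $3/4$. By (F3) and (8), each slot contributes at least $puxa/4$ to the regret, on average over $\theta$. Summing over $t$ gives the first term of (6).

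*Step 4: the channel bound.* Since $u\le a/m$, the random sequence violates $\|H(t)\|\le B$ with probability at most $T\pi$. The regret on any sequence is at most $\sum_t\|H(t)\|_F^2$. By Cauchy–Schwarz, the violating sequences contribute at most the last term of (6). ∎

### C. The Regret of DMA

**Lemma 1.** *Let $g$ be as in (1) or (2), with $\varepsilon\le1/2$, and let $T\ge2$.*

*(a) If $\mathbb E\|\hat M_k\|_F^2\le V^2$ for all admissible $H_k,Q_k$, then the Euclidean version with $\eta=\sqrt m/(V\sqrt T)$ has*
$$\mathrm{Reg}_T\le K\sqrt m\,V\sqrt T+KnT\varepsilon^2 .$$

*(b) If $\|Q_k^{1/2}\hat M_kQ_k^{1/2}\|\le V$ always, then the barrier version with $\eta=1/(2V\sqrt T)$ has*
$$\mathrm{Reg}_T\le KmV\sqrt T\,(2/\mu+2L+1)+2Kn+KnT\varepsilon^2 .$$

*Proof:* This is the usual mirror descent analysis [18], [23]. By Propositions 1 and 2, the regret against $U\in\mathcal Y$ is at most $\mathbb E\sum_t\operatorname{tr}[\hat M(t)(U-Q(t))]+KnT\varepsilon^2$. The optimality condition of the update gives
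$$\eta\operatorname{tr}[\hat M(t)(U-Q(t))]\le D_h(U,Q(t))-D_h(U,Q(t+1))+\Delta_t,$$
where $\Delta_t=\sup_Q\{\eta\operatorname{tr}[\hat M(t)(Q-Q(t))]-D_h(Q,Q(t))\}$.

In case (a), $\Delta_t=\eta^2\|\hat M(t)\|_F^2/2$ and $D_h(U,Q(1))\le Km/2$. Summing proves the claim.

In case (b), put $E=Q(t)^{1/2}\hat M(t)Q(t)^{1/2}$. Since $\eta\|E\|\le1/2$,
$$\Delta_t=-\eta\operatorname{tr}E-\log\det(I-\eta E)\le\eta^2KmV^2.$$
Also $D_h(U,Q(1))\le Km(1/\mu+L)$, because $(\mu/T)I\preceq U\preceq I$. Finally, for $Q\in\mathcal X$, the profile $U=(1-1/T)Q+Q(1)/T$ satisfies $\Phi(U;H)\ge\Phi(Q;H)+Kn\log(1-1/T)$. Replacing $Q$ by $U$ thus costs at most $2Kn$ in total. ∎

### D. Unrestricted Channels

*Proof of Theorem 1:* Here $\nu=\sigma^2$, and $\Omega=L/(1+\rho)$ satisfies
$$\nu\Omega^2/4+\Omega=L/2,\qquad Te^{-2\Omega}=T^{(\rho-1)/(\rho+1)}. \tag{9}$$
Moreover, $\Omega\to\infty$ uniformly in $\nu\le A$.

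*Upper bound.* By (5) and (9), we may take $V=CL^{mn+1}\max\{1,\sqrt Te^{-2\Omega}\}$. Since $\varepsilon\le2e^{-\Omega}$, Lemma 1(b) gives $R_T\le CL^{mn+2}\max\{\sqrt T,Te^{-2\Omega}\}$.

*Lower bound.* Apply Proposition 3 with
$$r=1,\qquad q=1-1/L,\qquad G=\xi e_1,\qquad\xi\sim\mathcal{CN}(0,L),\qquad\psi=\sin(\omega\operatorname{Re}\xi),$$
where $\omega\in\{1,\Omega\}$. We have $f_q=\operatorname{Re}\xi\int_0^\infty e^{-s(1+q|\xi|^2)}ds$. With $v_s=(1/L+qs)^{-1}$, Gaussian integration gives
$$\mathbb E[\psi f_q]=\int_0^\infty\frac{\omega v_s^2}{2L}\exp\Big(-s-\frac{\omega^2v_s}4\Big)ds .$$
The integrand is positive. For $s\in[\omega/2,\omega/2+1]$ we have $1/L\le v_s\le2/(q\omega)$, so the exponent is at least $-\omega-2$. We may therefore take $a=cL^{-3}e^{-\omega}$.

Given $G+Z$, the variable $\operatorname{Re}\xi$ is Gaussian with variance $v/2$, where $v=\nu L/(\nu+L)\ge\nu-\nu^2/L$. Hence $|\mathbb E[\psi\mid G+Z]|\le e^{-\omega^2v/4}$. Since $\nu\omega^2\le2L$ and $\nu\le A$, we may take $b=Ce^{-\nu\omega^2/4}$.

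Finally, $\pi\le\mathbb P(|\xi|>2L)=T^{-4}$, so the last term of (6) is $o(1)$. We obtain
$$R_T\ge c\sqrt\nu\,L^{-8}\min\big\{Te^{-2\omega},\ \sqrt T\,e^{\nu\omega^2/4-\omega}\big\}-o(1).$$
For $\omega=1$, the minimum is at least $c\sqrt T$. For $\omega=\Omega$, both terms equal $Te^{-2\Omega}$ by (9). ∎

### E. Bounded Channels

*Proof of Theorem 2:* Fix $\delta\in(0,1)$.

*Upper bound.* Let $d$ be the largest even integer not exceeding $(1-\delta)L/\log L$. The coefficients of $g^{(d)}$ have absolute sum at most $C^d$, and $F_g$ has degree $d$. By (4),
$$\mathbb E\|\hat M\|_F^2\le C^d\,\mathbb E(1+\|Z_1\|+\|Z_2\|)^{2d}\le(Cd)^d\le T^{1-\delta}$$
for large $T$. Lemma 1(a) gives $R_T\le CT^{1-\delta/2}+CTe^{-2\kappa d}$. Letting $\delta\downarrow0$ proves the upper bound.

*Lower bound.* Fix $q<1$ close to $1$ and $B'<B$. Let $d$ be the smallest odd integer exceeding $(1+\delta)L/\log L$. Take $r=1$ and $G=\xi e_1$, where
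$$\xi=B'ye^{i\phi},\qquad y=\cos\vartheta,\qquad\psi=\mathsf T_d(y)\cos\phi,$$
with $\vartheta$ and $\phi$ independent and uniform on $[0,\pi]$ and $[0,2\pi]$. Since $d$ is odd, $\psi$ is a function of $\xi$.

Define $\kappa'$ by $\sinh\kappa'=1/(\sqrt qB')$. Summing a geometric series gives
$$\frac y{y^2+\sinh^2\kappa'}=\frac2{\cosh\kappa'}\sum_{j\ge0}(-1)^je^{-(2j+1)\kappa'}\mathsf T_{2j+1}(y).$$
Since $f_q=B'y\cos\phi/(1+qB'^2y^2)$, orthogonality lets us take $a=ce^{-\kappa'd}$. For large $T$, the probability $\pi$ in (6) is zero.

Let $\Lambda_\xi(z)=\exp\big((2\operatorname{Re}\bar\xi z-|\xi|^2)/\sigma^2\big)$, and let $z\sim\mathcal{CN}(0,\sigma^2)$. Jensen's inequality gives $\mathbb E_\xi\Lambda_\xi(z)\ge e^{-B^2/\sigma^2}$. Thus, with $\xi'$ an independent copy of $\xi$,
$$\mathbb E\big(\mathbb E[\psi\mid G+Z]\big)^2=\mathbb E_z\frac{(\mathbb E_\xi[\psi\Lambda_\xi(z)])^2}{\mathbb E_\xi\Lambda_\xi(z)}\le e^{B^2/\sigma^2}\,\mathbb E\big[\psi(\xi)\psi(\xi')e^{2\operatorname{Re}\bar\xi\xi'/\sigma^2}\big].$$
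The function $\psi$ is orthogonal to all polynomials in $(\xi,\bar\xi)$ of degree less than $d$. Expanding the exponential therefore bounds the right-hand side by $C^d/d!$, which is at most $1/T$ for large $T$.

With $b=T^{-1/2}$, Proposition 3 gives $R_T\ge cTe^{-2\kappa'd}$. Let $\delta\downarrow0$, $q\uparrow1$ and $B'\uparrow B$. ∎

### F. Large Arrays: Achievability

Put $\bar n=n+m$ and $N=\mathcal D(Z_1,Z_2^\dagger)$ for a feasible block $Q$. The key estimate is uniform in the channel.

**Lemma 2.** *For every $\lambda>\sqrt\gamma$ there is $c>0$ such that, for all large $n$, all Hermitian $X$ and all real $|s|\le cn$,*
$$\mathbb E\|e^{is(X+N)}\|_F^2\le2\bar n\,e^{2\lambda|s|}.$$

*Proof:* By unitary invariance, we may take $Q$ diagonal. Then $N_{ij}=c_{ij}z_{ij}$, with independent standard complex Gaussians $z_{ij}$ and $0\le c_{ij}\le\sigma$.

*Step 1: the mean effect of $N$.* For Hermitian $E$, define
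$$\mathcal S(E)=\mathbb E[N^\dagger EN]=\sigma^2\operatorname{diag}\big(\operatorname{tr}(QE_{22})I_n,\ \operatorname{tr}(E_{11})Q\big),$$
where $E_{11},E_{22}$ are the diagonal blocks. Since $\operatorname{tr}Q^2\le P_1$, Cauchy–Schwarz gives
$$\|\mathcal S(E)\|_F\le\sigma^2\sqrt{nP_1}\,\|E\|_F,\qquad\|\mathcal S(E)\|\le\sigma^2\sqrt{\bar n}\,\|E\|_F. \tag{10}$$

*Step 2: one multiplication by $N$.* Let $f$ be a vector of homogeneous holomorphic polynomials of degree $\ell$ in $z$. We claim that
$$\mathbb E[(Nf)^\dagger E(Nf)]\le\mathbb E\big[f^\dagger\big(\mathcal S(E)+\ell\sigma^2\|E\|I\big)f\big]. \tag{11}$$
Gaussian integration by parts gives
$$\mathbb E[\overline{z_{ij}f_j}\,z_{kl}f_l]=\delta_{ik}\delta_{jl}\,\mathbb E|f_j|^2+\mathbb E[\overline{\partial_{kl}f_j}\,\partial_{ij}f_l].$$
Multiply by $c_{ij}c_{kl}E_{ik}$, where $E_{ik}$ now denotes an entry, and sum over all indices. The first term yields $\mathbb E[f^\dagger\mathcal S(E)f]$. With $u_{jl}^2=\sum_ic_{ij}^2|\partial_{ij}f_l|^2$, the second is at most
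$$\|E\|\,\mathbb E\sum_{j,l}u_{jl}u_{lj}\le\sigma^2\|E\|\,\mathbb E\sum_{i,j}\|\partial_{ij}f\|^2=\ell\sigma^2\|E\|\,\mathbb E\|f\|^2 .$$
The last equality follows from integration by parts and Euler's identity. This proves (11).

*Step 3: iteration.* Fix $\delta\in(0,1]$ and consider the unitarily invariant norm $\|E\|_*=\|E\|_F/\sqrt{\bar n}+\delta\|E\|$. By (10),
$$\big\|\mathcal S(E)+\ell\sigma^2\|E\|I\big\|_*\le(a_0+b_0\ell)\|E\|_*,$$
where $a_0=\sigma^2\sqrt{nP_1}+\delta\sigma^2\bar n$ and $b_0=(1+1/\delta)\sigma^2$. Apply (11) repeatedly, column by column, starting from $E=I$. Since $\|I\|_*\le2$ and $\operatorname{tr}E\le\bar n\|E\|_*$, all deterministic unitaries $U_0,\dots,U_j$ satisfy
$$\mathbb E\|U_jNU_{j-1}\cdots NU_0\|_F^2\le2\bar n\prod_{\ell<j}(a_0+b_0\ell). \tag{12}$$

*Step 4: summation.* The $j$-th term of the Dyson series of $e^{is(X+N)}$ integrates products of the form (12) over a simplex of volume $|s|^j/j!$. Terms of different degrees in $z$ are orthogonal.

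Let $\zeta$ have the Gamma law with shape $a_0/b_0$ and scale $b_0$, so that $\mathbb E\zeta^j=\prod_{\ell<j}(a_0+b_0\ell)$. For $|s|b_0\le\sqrt{a_0}/2$,
$$\frac{\mathbb E\|e^{is(X+N)}\|_F^2}{2\bar n}\le\mathbb E\sum_j\frac{(s^2\zeta)^j}{(j!)^2}\le\mathbb E\,e^{2|s|\sqrt\zeta}\le\mathbb E\,e^{|s|(\sqrt{a_0}+\zeta/\sqrt{a_0})}\le e^{2|s|\sqrt{a_0}+b_0s^2}.$$
Choose $\delta$ so small that $\lim a_0<\lambda^2$. Since $b_0=O(1/n)$, the claim follows for small $c$. ∎

*Proof of Theorem 3(i):* Put
$$F_s=(H+Z_2)^\dagger\big[e^{is(\mathcal D(H)+N)}\big]_{11}(H+Z_1),\qquad\zeta=\max\{\|Z_1\|,\|Z_2\|\}.$$
By (F1), $\mathbb P(\zeta>C_0+x)\le2e^{-x^2/\sigma^2}$ for a constant $C_0$. On the event $\zeta\le C_0+1$, the outer factors of $F_s$ are bounded and Lemma 2 applies. The complementary event contributes at most
$$\bar n\,\mathbb E\big[(B+\zeta)^4e^{2|s|\zeta};\ \zeta>C_0+1\big]\le Cn\,e^{C|s|-n/C}$$
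to $\mathbb E\|F_s\|_F^2$. After decreasing $c$, we get $\mathbb E\|F_s\|_F^2\le Cne^{2\lambda|s|}$ for $|s|\le cn$.

By (1), (4), (7) and Minkowski's inequality, the approximant $g_\Omega$ with $\Omega\le cn$ allows
$$V=C\sqrt n\max\{1,e^{(\lambda-1)\Omega}\}$$
in Lemma 1(a). Taking $\Omega=2+L/(2+2\lambda)$ proves the claim. ∎

### G. Large Arrays: Converse

*Proof of Theorem 3(ii):* Let $r=\lfloor P_1\rfloor$, and let $G$ have i.i.d. $\mathcal{CN}(0,\tau^2)$ entries with $\tau^2=t_0/n$. Put
$$\delta=\tau^2(3n+r),\qquad a_0=\frac{q\tau^2\sqrt{nr}}{1+\delta},\qquad b_0=\frac{\tau^2}{\sigma^2}.$$
Since $\gamma>1$, we can fix $q$ close to $1$ and $t_0$ small so that, for large $n$,
$$b_0\le b_1<a_1\le a_0<1$$
with constants $a_1,b_1$. By (F1), we may also ensure that $\mathbb P(\|G\|>B/2)\le e^{-c'n}$. Let $1\le k\le n$.

*Step 1: a polynomial of high order.* Put $\ell=\min\{n,r\}$ and $\alpha=|n-r|$. The nonzero eigenvalues $x_1,\dots,x_\ell$ of $GG^\dagger/\tau^2$ have density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_ix_i^\alpha e^{-x_i}$ [2].

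Let $p_j$ be the orthonormal Laguerre polynomials for the weight $x^\alpha e^{-x}$, with $p_j(0)>0$. Write $\langle\cdot,\cdot\rangle$ for the corresponding inner product. Define
$$\Psi(G)=\frac{\det[p_j(x_i)]_{j\in\{0,\dots,\ell-2,\ \ell-1+k\}}}{\det[p_j(x_i)]_{j\in\{0,\dots,\ell-1\}}}.$$
The denominator is a multiple of the Vandermonde determinant. Hence $\Psi$ is a symmetric polynomial of degree $k$ in the $x_i$, and a polynomial of degree $2k$ in $G$. Expanding the determinants gives
$$\mathbb E\Psi^2=1,\qquad\mathbb E\Big[\Psi\sum\nolimits_if(x_i)\Big]=\langle p_{\ell-1},f\,p_{\ell-1+k}\rangle. \tag{13}$$

Under the product weight, the numerator is orthogonal to every polynomial of smaller total degree. So $\Psi$ is orthogonal to all symmetric polynomials of degree less than $k$. Averaging a polynomial in $G$ of degree less than $2k$ over $U(n)\times U(r)$ produces such a symmetric polynomial. Therefore $\Psi$ lies in the Wiener chaos of order $2k$.

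*Step 2: correlation with the rate.* For $v>0$, put $\chi_j(v)=\langle p_{\ell-1},(1+vx)^{-1}p_j\rangle$. These numbers are nonnegative. Indeed, the generating function of the Laguerre polynomials shows that $\langle p_i,e^{-sx}p_j\rangle$ is a positive multiple of the coefficient of $y^iz^j$ in
$$\Big[\Big(1-\frac{sy}{1+s}\Big)\Big(1-\frac{sz}{1+s}\Big)-\frac{yz}{(1+s)^2}\Big]^{-\alpha-1}.$$
All these coefficients are nonnegative for $s\ge0$, and $(1+vx)^{-1}$ is a mixture of the functions $e^{-sx}$.

With $o_j=\sqrt{(j+1)(j+1+\alpha)}$, the three-term recurrence reads
$$\big(1+v(2j+\alpha+1)\big)\chi_j=\mathbf 1_{\{j=\ell-1\}}+v\,o_{j-1}\chi_{j-1}+v\,o_j\chi_{j+1}.$$
We have $o_j\ge\sqrt{nr}$ for $j\ge\ell-1$. Dropping nonnegative terms and iterating gives, for $v\le\tau^2$,
$$\chi_{\ell-1+k}(v)\ge\frac{(v\sqrt{nr})^k}{(1+\delta)^{k+1}}.$$
Let $\Phi_q(G)=\log\det(I+qGG^\dagger)$. Using (13) and $\log(1+q\tau^2x)=\int_0^{q\tau^2}\big(1-(1+vx)^{-1}\big)\,dv/v$, we obtain
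$$|\mathbb E[\Psi\Phi_q]|=\int_0^{q\tau^2}\chi_{\ell-1+k}(v)\,\frac{dv}v\ge\frac{a_0^k}{k(1+\delta)}.$$

*Step 3: the hidden feature.* Let $\partial=\partial/\partial\operatorname{Re}G_{11}$, so that $\partial\Phi_q=2qf_q$. Put $\psi_0=\partial\Psi/\|\partial\Psi\|_2$, which lies in the chaos of order $2k-1$. By unitary invariance, the $2nr$ real coordinates contribute equally to $\mathbb E[\nabla\Phi_q\cdot\nabla\Psi]$ and to $\mathbb E|\nabla\Psi|^2$. Hence (F2) gives, for large $n$,
$$|\mathbb E[\psi_0f_q]|=\frac1{2q}\sqrt{\frac{2k}{nr\tau^2}}\;|\mathbb E[\Psi\Phi_q]|\ge\frac{a_1^k}{n^2},\qquad\|\mathbb E[\psi_0\mid G+Z]\|_2\le\Big(\frac\tau\sigma\Big)^{2k-1}\le Cb_1^k .$$

To obtain a bounded feature, set $\Lambda=2n^2(9/b_1)^k$ and $\psi=\psi_0\mathbf 1_{\{|\psi_0|\le\Lambda\}}/\Lambda$. By (F2),
$$\|\psi_0-\Lambda\psi\|_2\le\frac{\|\psi_0\|_4^2}{\Lambda}\le\frac{b_1^k}{2n^2}.$$
Since $|f_q|\le1$, Proposition 3 applies with $a=a_1^k/(2n^2\Lambda)$ and $b=Cb_1^k/\Lambda$. Thus
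$$a=\tfrac14n^{-4}e^{-C_1k},\qquad a/b\ge cn^{-2}(a_1/b_1)^k,\qquad C_1=\log\frac9{a_1b_1}.$$

*Step 4: conclusion.* Choose $k=\lceil L/(8C_1)\rceil$, which is at most $n$ when $T\le e^{cn}$ with $c$ small. Then
$$Ta^2\ge cn^{-8}T^{3/4},\qquad\sigma\sqrt T\,a/b\ge cn^{-5/2}T^{1/2+c}.$$
The prefactor in (6) is at least $cn^{-3}$. The last term of (6) is at most $CnT^{3/2}e^{-c'n/2}$, which is exponentially small in $n$ when $T\le e^{c'n/6}$. The claim follows. ∎
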